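\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Ai}{\mathcal A}
\newcommand{\CFP}{\mathcal C_{\mathrm{FP}}}
\newcommand{\bb}{\mathfrak b}
\newcommand{\ve}{\varepsilon}
\newcommand{\dif}{\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\BM}{BM}
\DeclareMathOperator{\BES}{BES}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Short proofs for the invariant measures of the KPZ fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

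\begin{abstract}
We give short proofs of the two theorems of Dunlap and Sorensen on invariant measures of the KPZ fixed point on the line. The first says that a Brownian motion plus an independent Bessel-$3$ process with drift is stationary when viewed from its shock. We obtain this from an exact mass transport identity. The second says that, when heights are measured from the origin, the extremal invariant measures are the Brownian motions with drift. For this, we resample one Gaussian coordinate of the Airy process to show that nearby points have exit points in the same direction. A stationary profile must then have equal slopes at $-\infty$ and $+\infty$, so $V$-shaped profiles need no separate treatment. The classification uses no eternal solutions, semi-infinite geodesics or Busemann functions, and neither proof uses the Feller property.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
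This paper concerns the stationary states of the KPZ fixed point. We reprove, in full generality, the main results of Dunlap and Sorensen \cite{DS25} on the following two questions:
\begin{enumerate}
\item Stationarity in the frame of a shock (Theorem~\ref{thm:shock}, which is \cite[Theorem~1.1]{DS25}).
\item Stationarity in the fixed frame (Theorem~\ref{thm:class}, which contains \cite[Theorem~1.3]{DS25}).
\end{enumerate}
The two proofs are independent of each other and use no result of \cite{DS25}. That paper also treats the open model and the fluctuations of shocks, which we do not revisit.

\subsection{Background}
The KPZ fixed point is the Markov process that describes the large-scale height function of growth models in the KPZ class. It was constructed by Matetski, Quastel and Remenik \cite{MQR}, who also showed that it preserves Brownian motion with drift, up to a height shift. Dauvergne, Ortmann and Vir\'ag \cite{DOV} constructed the directed landscape, which drives all initial conditions at once through a variational formula \cite{NQR}. Pimentel \cite{Pim} used this coupling to prove convergence to Brownian motion for a class of initial data. Busani, Sepp\"al\"ainen and Sorensen \cite{BSS} extended the convergence under conditions on the asymptotic slopes, and showed that a coupling of Brownian motions called the stationary horizon is jointly invariant.

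The invariant measures were classified in \cite{DS25}, after the corresponding result for the KPZ equation had been obtained in \cite{JRS,DS24}. The eternal solutions have since been classified as well \cite{BBS,RS}, using the Busemann process and its geodesics. We know of no earlier proofs of the two theorems below other than those in \cite{DS25}.

\subsection{Setting and notation}
We write $\BM(a,\sigma)$ for the law of $x\mapsto\sigma B(x)+ax$, where $B$ is a standard two-sided Brownian motion with $B(0)=0$, and we put $\BM(a)=\BM(a,1)$ and $\BM=\BM(0)$. We write $\BES^3(a)$ for the law of $x\mapsto|B^3(x)+ax\mathrm e_1|$, where $B^3$ is a standard two-sided Brownian motion in $\R^3$. The two halves of this process are independent Bessel-$3$ processes with drift $a$.

The state space is
\[
\CFP=\Bigl\{f\in\mathcal C(\R):\ \sup_{x}[f(x)-ax^2]<\infty\text{ for every }a>0\Bigr\},
\]
with the $\sigma$-algebra generated by evaluations. Let $\Ll$ be the directed landscape, and abbreviate $\Ll_t(y,x)=\Ll(y,0;x,t)$. For $f\in\CFP$ and $t>0$, the KPZ fixed point and its recentering are
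\[
h(x,t\mid f)=\sup_{y\in\R}[f(y)+\Ll_t(y,x)],\qquad \bar h(x,t\mid f)=h(x,t\mid f)-h(0,t\mid f).
\]
Random initial data are always independent of $\Ll$. A probability measure $\mu$ on $\CFP$ is \emph{invariant} if $f\sim\mu$ implies $\bar h(\cdot,t\mid f)\sim\mu$ for all $t>0$. The left and right competition interfaces from the origin \cite{RV} are
\[
b_t^-=\inf\{x:d(x,t)\ge0\},\qquad b_t^+=\sup\{x:d(x,t)\le0\},
\]
where
\[
d(x,t)=\sup_{y\ge0}[f(y)+\Ll_t(y,x)]-\sup_{y\le0}[f(y)+\Ll_t(y,x)].
\]

\subsection{Invariance in the frame of a shock}
\begin{theorem}\label{thm:shock}
Fix $\theta>0$, and let $f=B+Z$ with $B\sim\BM$ and $Z\sim\BES^3(2\theta)$ independent. For every $t>0$, we have $b_t^-=b_t^+$ almost surely, and
\[
\Law\bigl(h(b_t^++\cdot\,,t\mid f)-h(b_t^+,t\mid f)\bigr)=\Law(f).
\]
\end{theorem}

We keep the starting point of \cite{DS25}. The function $f$ is the maximum of a pair of functions, and results of Rogers and Pitman \cite{RP} relate this pair to the stationary horizon. In \cite{DS25}, the pair is obtained as a weak limit in a Polish topology on $\CFP^2$ built for the purpose, and the limit is then passed through the dynamics and the recentering at the shock. We observe that the law of the pair is exactly a Palm measure of the stationary horizon. Its invariance follows by counting the same shocks once at time $0$ and once at time $t$. The identity holds for all measurable test functions, so the topology, the growth estimates and the continuity of the dynamics are not needed.

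The Palm point of view is classical for shocks in exclusion processes \cite{FKS}. The size-biased shock measures of \cite{DR,DS24} are its counterparts at positive temperature.

\subsection{Classification of the invariant measures}
\begin{theorem}\label{thm:class}
The invariant probability measures on $\CFP$ are exactly the mixtures
\begin{equation}\label{eq:mixture}
\mu=\int_\R\BM(2\theta,\sqrt2)\,\rho(\dif\theta),
\end{equation}
where $\rho$ is a probability measure on $\R$. The extremal ones are exactly the measures $\BM(2\theta,\sqrt2)$, $\theta\in\R$.
\end{theorem}

The proof in \cite{DS25} builds an eternal solution from $\mu$. It then uses the directedness, coalescence and classification of semi-infinite geodesics \cite{BSS,Bus} to produce slopes at $\pm\infty$. The convergence theorem of \cite{BSS} settles every case except that of slopes $-2\theta$ and $2\theta$ with $\theta>0$. That case is excluded by a central limit theorem for the evolved stationary horizon, combined with a Krylov--Bogoliubov argument.

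Our proof looks only at the variational problem at one large time $t$. Moving the endpoint from $0$ to $x$ changes the function being maximized by $O(1)$ on the relevant range. The random fluctuations of this function have size $t^{1/3}$, so it is unlikely to have two distant peaks whose heights differ by $O(1)$ (Lemma~\ref{lem:peaks}). Hence all endpoints in a fixed window have maximizers in nearly the same direction. On that window, the solution is squeezed between two Brownian solutions with nearly equal drifts. Since the window is arbitrary, a stationary profile has a single slope, and the same squeeze identifies its law.

The squeeze is the comparison method of \cite{Pim,BSS}, and we include its short proof. Besides basic properties of $\Ll$ and the invariance of a single Brownian motion, the only input is the Brownian Gibbs property of Corwin and Hammond \cite{CH}, which \cite{DS25} does not use directly. We apply it to one curve on an interval of length three. Gibbs resampling has been used to bound the probability of twin peaks before; see in particular \cite{CHH,CHHM}. We prove from scratch the crude version that we need, which is uniform in the initial data and applies to long intervals. The use of the Gaussian hazard rate in its proof is modeled on anticoncentration bounds for Gaussian maxima, such as \cite{CCK}.

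\subsection{Organization of the paper}
Section~\ref{sec:prelim} recalls the Brownian solutions and proves the comparison lemma. Theorem~\ref{thm:shock} is proved in Section~\ref{sec:shock}, and Theorem~\ref{thm:class} in Section~\ref{sec:class}. The results taken from the literature are Proposition~\ref{prop:inv} and the three propositions in Appendices~\ref{app:DL} and~\ref{app:Bessel}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Brownian solutions and the stationary horizon}
For a function or a pair of functions $g$, let $\pi_xg=g(x+\cdot)-g(x)$. For continuous $B,W$ with $W(x)\to-\infty$ as $x\to-\infty$, let
\[
M(x)=\sup_{y\le x}W(y),\qquad \Phi[B,W]=\bigl(B-W,\ B-W+2M-2M(0)\bigr).
\]
Note that $\pi_x\Phi[B,W]=\Phi[\pi_xB,\pi_xW]$. For $\theta>0$, let $\nu_\theta$ be the law of $\Phi[B,W]$ when $B\sim\BM$ and $W\sim\BM(2\theta)$ are independent. This law is preserved by each $\pi_x$. It is the marginal of the stationary horizon at $(-\theta,\theta)$, which is usually written in terms of the independent Brownian motions $B-W$ and $B+W$.

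\begin{proposition}\label{prop:inv}
Let $t>0$.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{it:BM} {\rm\cite{MQR}; see also \cite[Theorem~2.1]{BSS}.} If $\theta\in\R$ and $f\sim\BM(2\theta,\sqrt2)$, then $\bar h(\cdot,t\mid f)\sim\BM(2\theta,\sqrt2)$.
\item\label{it:SH} {\rm\cite[Theorem~2.1]{BSS}.} If $\theta>0$ and $(g_-,g_+)\sim\nu_\theta$, then $\bigl(\bar h(\cdot,t\mid g_-),\bar h(\cdot,t\mid g_+)\bigr)\sim\nu_\theta$.
\end{enumerate}
\end{proposition}
Part~\ref{it:SH} is used only for Theorem~\ref{thm:shock}.

\subsection{Exit points}
We work on the event of probability one from Proposition~\ref{prop:DL}. Fix $f\in\CFP$ and $t>0$. By \eqref{eq:shape}, $f(y)+\Ll_t(y,x)\to-\infty$ as $|y|\to\infty$, locally uniformly in $x$. Thus $h(\cdot,t\mid f)$ is continuous, and the supremum defining $h(x,t\mid f)$ has a rightmost maximizer. We call it the \emph{exit point} and denote it by $Y_t(x\mid f)$.

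\begin{lemma}\label{lem:compare}
Let $f,g\in\CFP$ and $t>0$.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{it:incr} Let $x<x'$, and let $\Delta$ be the nondecreasing function $\Ll_t(\cdot,x')-\Ll_t(\cdot,x)$. Then
\[
\Delta(Y_t(x\mid f))\le h(x',t\mid f)-h(x,t\mid f)\le\Delta(Y_t(x'\mid f)).
\]
\item\label{it:squeeze} If $R>0$ and $Y_t(R\mid f)\le Y_t(-R\mid g)$, then $h(\cdot,t\mid g)-h(\cdot,t\mid f)$ is nondecreasing on $[-R,R]$.
\item\label{it:dir} If $f(y)/y\to2\theta\in\R$ as $|y|\to\infty$, then $Y_t(x\mid f)/t\to\theta$ as $t\to\infty$, for every $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
For~\ref{it:incr}, use the exit point of each endpoint as a competitor for the other.

Adding a nondecreasing function cannot move a rightmost maximizer to the left, so exit points are nondecreasing in $x$. In~\ref{it:squeeze}, we therefore have $Y_t(x'\mid f)\le Y_t(x\mid g)$ whenever $-R\le x<x'\le R$. Now apply the upper bound in~\ref{it:incr} to $f$ and the lower bound to $g$.

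In~\ref{it:dir}, for each $\ve>0$ we have $|f(y)-2\theta y|\le C_\ve+\ve|y|$. Together with \eqref{eq:shape}, this gives
\[
t^{-1}\bigl[f(tu)+\Ll_t(tu,x)\bigr]=\theta^2-(u-\theta)^2+o(1)(1+|u|),
\]
where $o(1)\to0$ uniformly in $u\in\R$. Comparing $u_t=Y_t(x\mid f)/t$ with $u=\theta$, we get $(u_t-\theta)^2\le o(1)(1+|u_t|)$. Hence $u_t\to\theta$.
\end{proof}

\section{The invariant measure in the frame of a shock}\label{sec:shock}
Fix $\theta>0$. For a pair $g=(g_-,g_+)$ of continuous functions, let $D_g=g_+-g_-$. Call $g$ \emph{ordered} if $D_g$ is nondecreasing and maps $\R$ onto $\R$. For an ordered pair and $\zeta\in\R$, the shock at level $\zeta$ and the pair seen from that shock are
\[
\bb_\zeta[g]=\min\{x:D_g(x)=\zeta\},\qquad S_\zeta g=\pi_{\bb_\zeta[g]}g.
\]
The image of Lebesgue measure under $\zeta\mapsto\bb_\zeta[g]$ is the atomless Stieltjes measure $\dif D_g$.

\subsection{The Palm measure of the stationary horizon}
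Let $B\sim\BM$, $W\sim\BM(2\theta)$ and $Z\sim\BES^3(2\theta)$ be independent. As in \cite{DS25}, set
\[
\wh W(x)=\begin{cases}-Z(-x),&x\le0,\\ W(x),&x\ge0,\end{cases}
\qquad\qquad \wh\nu_\theta=\Law\bigl(\Phi[B,\wh W]\bigr).
\]

\begin{lemma}\label{lem:nuhat}
If $g\sim\wh\nu_\theta$, then almost surely $D_g<0$ on $(-\infty,0)$ and $D_g>0$ on $(0,\infty)$. Moreover, $g_-\vee g_+$ has the law of $B+Z$.
\end{lemma}
\begin{proof}
The running maximum $\wh M$ of $\wh W$ is negative on $(-\infty,0)$, zero at $0$, and positive on $(0,\infty)$, and $D_g=2\wh M$. So $g_-\vee g_+-B$ equals $Z(-x)$ for $x\le0$, and equals $2\max_{[0,x]}W-W(x)$ for $x\ge0$. Apply Proposition~\ref{prop:RP}\ref{it:2MX}.
\end{proof}

The next lemma is an exact form of the limit in \cite[Lemma~3.4]{DS25}, from which we borrow the use of time reversal at a first passage time.

\begin{lemma}\label{lem:Palm}
If $g\sim\nu_\theta$, then for every bounded measurable $F$,
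\[
\E\int_0^1F(\pi_xg)\,\dif D_g(x)=4\theta\int F\,\dif\wh\nu_\theta.
\]
\end{lemma}
\begin{proof}
Write $g=\Phi[B,W]$, so that $\dif D_g=2\,\dif M$. Since $\Phi$ commutes with $\pi_x$, and $\pi_xB\sim\BM$ is independent of $W$, we can integrate out $B$. It remains to prove that
\begin{equation}\label{eq:PalmW}
\E\int_0^1F(\pi_xW)\,\dif M(x)=2\theta\,\E F(\wh W)
\end{equation}
for bounded measurable $F$ on $\mathcal C(\R)$. The variable $M(n)-W(n)$ has the same exponential law as $M(0)$, so $\E|M(n)-2\theta n|=O(\sqrt n)$. In particular, both sides of \eqref{eq:PalmW} define finite measures, and we may assume that $F$ depends only on the path on some interval $[-r,r]$.

Let $\tau_\ell=\min\{x\ge0:W(x)=\ell\}$. By stationarity of increments and the substitution $\ell=M(x)$, the left side of \eqref{eq:PalmW} equals, for every integer $n\ge1$,
\[
\frac1n\E\int_0^nF(\pi_xW)\,\dif M(x)
=\frac1n\E\int_{M(0)}^{M(n)}F(\pi_{\tau_\ell}W)\,\dif\ell
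=\frac1n\int_0^{2\theta n}\E F(\pi_{\tau_\ell}W)\,\dif\ell+O(n^{-1/2}).
\]
By the strong Markov property and Proposition~\ref{prop:RP}\ref{it:rev}, we can couple $\pi_{\tau_\ell}W$ with a copy of $\wh W$ so that they agree on $[-\tau_\ell,\infty)$. Since $\Pp(\tau_\ell<r)\to0$, we have $\E F(\pi_{\tau_\ell}W)\to\E F(\wh W)$ as $\ell\to\infty$. Letting $n\to\infty$ proves \eqref{eq:PalmW}.
\end{proof}

\subsection{Transporting the shocks}
Fix $t>0$. For $g\in\CFP^2$, denote the evolved pair by
\[
H=\bigl(h(\cdot,t\mid g_-),h(\cdot,t\mid g_+)\bigr).
\]

\begin{proposition}\label{prop:transport}
If $g\sim\wh\nu_\theta$, then $H$ is almost surely ordered, and $S_0H\sim\wh\nu_\theta$.
\end{proposition}
\begin{proof}
Let $F\ge0$ be bounded and measurable. Put $\Psi(g,\Ll)=F(S_0H)$ if $H$ is ordered, and $\Psi(g,\Ll)=0$ otherwise. For deterministic $g$, let $\psi(g)=\E\Psi(g,\Ll)$. It suffices to show that
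\begin{equation}\label{eq:goal}
\int\psi\,\dif\wh\nu_\theta=\int F\,\dif\wh\nu_\theta,
\end{equation}
since the case $F=1$ then shows that $H$ is almost surely ordered.

For the rest of the proof, take $g\sim\nu_\theta$. Then $\pi_0H\sim\nu_\theta$ by Proposition~\ref{prop:inv}\ref{it:SH}, so both $g$ and $H$ are ordered. Let $\Ll^x$ be the landscape with $x$ added to both spatial arguments. The pair $(\pi_xg,\Ll^x)$ has the law of $(g,\Ll)$, and it evolves to $H^x=H(x+\cdot)-g(x)$. This operation translates $D_g$ and $D_H$ and lowers both by the \emph{same} constant $D_g(x)$. Thus, with $\zeta'=\zeta+D_g(x)$,
\begin{equation}\label{eq:covariance}
\bb_\zeta[\pi_xg]=\bb_{\zeta'}[g]-x,\qquad \bb_\zeta[H^x]=\bb_{\zeta'}[H]-x,\qquad S_\zeta H^x=S_{\zeta'}H.
\end{equation}
For $i,j\in\Z$, define the weighted mass of the shocks that move from $[i,i+1)$ to $[j,j+1)$:
\[
m(i,j)=\E\int_\R F(S_\zeta H)\,\ind\bigl\{\lfloor\bb_\zeta[g]\rfloor=i,\ \lfloor\bb_\zeta[H]\rfloor=j\bigr\}\,\dif\zeta.
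\]
By \eqref{eq:covariance} and the translation invariance of $\dif\zeta$, we have $m(i+k,j+k)=m(i,j)$ for $k\in\Z$. Therefore
\begin{equation}\label{eq:MT}
\sum_jm(0,j)=\sum_im(i,0).
\end{equation}
By Lemma~\ref{lem:Palm} applied to $\pi_0H$, the right side is
\[
\E\int_0^1F(\pi_xH)\,\dif D_H(x)=4\theta\int F\,\dif\wh\nu_\theta.
\]
By \eqref{eq:covariance} with $\zeta=0$, the left side of \eqref{eq:MT} is
\[
\E\int_0^1F(S_{D_g(x)}H)\,\dif D_g(x)=\E\int_0^1\Psi(\pi_xg,\Ll^x)\,\dif D_g(x)=\E\int_0^1\psi(\pi_xg)\,\dif D_g(x),
\]
where the last step integrates out $\Ll$ with $g$ fixed. By Lemma~\ref{lem:Palm}, this equals $4\theta\int\psi\,\dif\wh\nu_\theta$, which proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shock}]
By Lemma~\ref{lem:nuhat}, we may take $f=g_-\vee g_+$ with $g\sim\wh\nu_\theta$. Then $f=g_-$ on $(-\infty,0]$ and $f=g_+$ on $[0,\infty)$. Let $b=\bb_0[H]$. The variational formula gives $h(\cdot,t\mid f)=H_-\vee H_+$, and $H_-(b)=H_+(b)$. So $\pi_bh(\cdot,t\mid f)$ is the maximum of the two components of $S_0H$. By Proposition~\ref{prop:transport} and Lemma~\ref{lem:nuhat}, it has the law of $f$.

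The same two results show that $D_H>0$ on $(b,\infty)$ and $D_H<0$ on $(-\infty,b)$. For $x>b$, we thus have
\[
\sup_{y\le0}[f(y)+\Ll_t(y,x)]\le H_-(x)<H_+(x)=\sup_{y\in\R}[f(y)+\Ll_t(y,x)],
\]
which forces $d(x,t)>0$. In the same way, $d(x,t)<0$ for $x<b$. Hence $b_t^-=b_t^+=b$.
\end{proof}

\section{Classifying the invariant measures}\label{sec:class}

\subsection{Ruling out distant twin peaks}
Let $\Ai$ be the parabolic Airy$_2$ process; see Proposition~\ref{prop:Gibbs}.

\begin{lemma}\label{lem:peaks}
Let $G\colon\R\to\R$ be continuous and deterministic, and let $0<\delta\le1\le N$. Let $T$ be the event that $G+\Ai$ has a global maximizer $u\in[-N,N]$ and that
\[
(G+\Ai)(v)\ge(G+\Ai)(u)-\delta\quad\text{for some $v$ with }|v-u|\ge2.
\]
Then $\Pp(T)\le C(N\delta^2)^{1/3}$, where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
For $k\in\Z$, let
\[
\Gamma_k=\max_{[k,k+1]}(G+\Ai)-\sup_{\R\setminus(k-1,k+2)}(G+\Ai)\in[-\infty,\infty).
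\]
On $T$, we have $0\le\Gamma_k\le\delta$ for $k=\lfloor u\rfloor$. Also, $\Gamma_k+\Gamma_l\le0$ whenever $|k-l|\ge2$. So at most two of the $\Gamma_k$ are positive, and
\begin{equation}\label{eq:two}
\sum_k\Pp(\Gamma_k>0)\le2.
\end{equation}

Let $\varphi_k$ equal $1$ on $[k,k+1]$, vanish outside $(k-1,k+2)$, and interpolate linearly in between. Put
\[
\xi_k=\tfrac12\bigl[\Ai(k)+\Ai(k+1)-\Ai(k-1)-\Ai(k+2)\bigr],\qquad
\mathcal G_k=\sigma(\Ai-\xi_k\varphi_k,\ \Ai_2),
\]
where $\Ai_2$ is the curve from Proposition~\ref{prop:Gibbs}. Suppose for a moment that $\Ai$ were an unconditioned Brownian bridge of variance $2$ on $[k-1,k+2]$, with any fixed endpoints. Then $\xi_k$ would be standard normal with $\operatorname{Cov}(\xi_k,\Ai(w))=\varphi_k(w)$, and so it would be independent of $\Ai-\xi_k\varphi_k$. Since $\varphi_k\ge0$, once $\Ai-\xi_k\varphi_k$ and $\Ai_2$ are fixed, the constraint $\Ai>\Ai_2$ is just a lower bound on $\xi_k$. The Gibbs property therefore shows that, given $\mathcal G_k$, the variable $\xi_k$ is a standard normal conditioned to exceed a $\mathcal G_k$-measurable threshold. Let $p_k$ be its conditional density.

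Let $A\ge1$. The standard normal hazard rate (density divided by upper tail) is increasing, and its value at $A$ is at most $A+A^{-1}\le2A$. Conditioning to exceed a threshold leaves the hazard rate unchanged above the threshold and makes it zero below. Hence
\[
p_k(s)\le2A\,\Pp(\xi_k>s\mid\mathcal G_k)\qquad\text{for }s\le A.
\]
By the shape of $\varphi_k$, we have $\Gamma_k=\xi_k-a_k$ for a $\mathcal G_k$-measurable $a_k\in(-\infty,\infty]$. Integrate the last bound over those $s\le A$ with $a_k\le s\le a_k+\delta$, and take expectations. This gives
\begin{equation}\label{eq:hazard}
\Pp(0\le\Gamma_k\le\delta,\ \xi_k\le A)\le2A\delta\,\Pp(\Gamma_k>0).
\end{equation}

The process $\Ai(w)+w^2$ is stationary with finite variance, and the parabola $-w^2$ contributes the constant $2$ to each $\xi_k$. So $\E\xi_k^2=\E\xi_0^2<\infty$. There are at most $4N$ possible values of $\lfloor u\rfloor$. By \eqref{eq:two}, \eqref{eq:hazard} and Markov's inequality,
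\[
\Pp(T)\le4A\delta+4NA^{-2}\,\E\xi_0^2.
\]
Choose $A=(N/\delta)^{1/3}$.
\end{proof}

\subsection{Proving that stationary profiles have a single slope}
From now on, $\mu$ is an invariant measure, not necessarily extremal, and $f\sim\mu$. Let $B\sim\BM$ be independent of $(f,\Ll)$, and put $B_\theta(x)=\sqrt2B(x)+2\theta x$. By Proposition~\ref{prop:inv}\ref{it:BM} and Lemma~\ref{lem:compare}\ref{it:dir}, for all fixed $\theta$ and $x$,
\begin{equation}\label{eq:Btheta}
\Law\bigl(\bar h(\cdot,t\mid B_\theta)\bigr)=\Law(B_\theta)\quad\text{for all }t>0,\qquad\text{and}\qquad
\lim_{t\to\infty}\frac{Y_t(x\mid B_\theta)}t=\theta\quad\text{a.s.}
\end{equation}

\begin{lemma}\label{lem:exit}
For every $x\in\R$,
\begin{gather}
\lim_{K\to\infty}\limsup_{t\to\infty}\Pp\bigl(|Y_t(x\mid f)|>Kt\bigr)=0,\label{eq:tight}\\
\lim_{t\to\infty}\Pp\bigl(|Y_t(x\mid f)-Y_t(0\mid f)|\ge2t^{2/3}\bigr)=0.\label{eq:close}
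\end{gather}
\end{lemma}
\begin{proof}
By \eqref{eq:Btheta}, $Y_t(x+1\mid B_{K-1})\le Kt$ with probability tending to one. If in addition $Y_t(x\mid f)>Kt$, then by Lemma~\ref{lem:compare}\ref{it:incr} the increment of $h(\cdot,t\mid f)$ over $[x,x+1]$ is at least that of $h(\cdot,t\mid B_{K-1})$. The law of each increment does not depend on $t$. Therefore
\[
\limsup_{t\to\infty}\Pp\bigl(Y_t(x\mid f)>Kt\bigr)\le\Pp\bigl(f(x+1)-f(x)\ge K\bigr)+\Pp\bigl(B_{K-1}(1)\le K\bigr),
\]
which tends to zero as $K\to\infty$. The lower tail is handled in the same way, using $[x-1,x]$ and $B_{1-K}$. This proves \eqref{eq:tight}.

For \eqref{eq:close}, fix $x\ne0$ and $K,\lambda\ge1$, and write
\[
Q=f+\Ll_t(\cdot,0),\qquad\Delta=\Ll_t(\cdot,x)-\Ll_t(\cdot,0),\qquad y_0=Y_t(0\mid f),\qquad y_x=Y_t(x\mid f).
\]
With probability tending to one, the exit points of $B_{-K-1}$ from $0$ and $x$ lie to the left of $-Kt$, and those of $B_{K+1}$ lie to the right of $Kt$. The function $\Delta$ is monotone. So on this event, Lemma~\ref{lem:compare}\ref{it:incr} places all its values on $[-Kt,Kt]$ between $\bar h(x,t\mid B_{-K-1})$ and $\bar h(x,t\mid B_{K+1})$. If also $|y_0|,|y_x|\le Kt$, then, because $y_x$ maximizes $Q+\Delta$,
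\[
Q(y_0)-Q(y_x)\le\Delta(y_x)-\Delta(y_0)\le|\bar h(x,t\mid B_{-K-1})|+|\bar h(x,t\mid B_{K+1})|.
\]
By \eqref{eq:Btheta}, the right side has a finite mean $c(K,x)$ that does not depend on $t$. It thus exceeds $\lambda$ with probability at most $c(K,x)/\lambda$.

On the other hand, $y_0$ is a global maximizer of $Q$. Given $f$, the process $u\mapsto t^{-1/3}Q(t^{2/3}u)$ is a deterministic continuous function plus a copy of $\Ai$, by Proposition~\ref{prop:DL}\ref{it:Airy}. For large $t$, Lemma~\ref{lem:peaks} with $N=Kt^{1/3}$ and $\delta=\lambda t^{-1/3}$ gives
\[
\Pp\bigl(|y_0|\le Kt,\ |y_x-y_0|\ge2t^{2/3},\ Q(y_0)-Q(y_x)\le\lambda\bigr)\le C(K\lambda^2)^{1/3}t^{-1/9}.
\]
Combining these bounds,
\[
\limsup_{t\to\infty}\Pp\bigl(|y_x-y_0|\ge2t^{2/3}\bigr)\le\limsup_{t\to\infty}\Pp\bigl(|y_0|\vee|y_x|>Kt\bigr)+\frac{c(K,x)}\lambda.
\]
Let $\lambda\to\infty$, and then let $K\to\infty$ using \eqref{eq:tight}.
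\end{proof}

\begin{proposition}\label{prop:slope}
For $\mu$-almost every $f$, there is $\theta(f)\in\R$ such that $f(x)/x\to2\theta(f)$ as $|x|\to\infty$.
\end{proposition}
\begin{proof}
Fix $\ve,K>0$ and $0<r<R$, and let $\Theta=\ve\Z\cap[-K-2\ve,K+2\ve]$. By \eqref{eq:Btheta} and \eqref{eq:close}, with probability tending to one,
\[
|Y_t(\pm R\mid f)-Y_t(0\mid f)|\le\frac{\ve t}4,\qquad\text{and}\qquad
|Y_t(\pm R\mid B_\theta)-\theta t|\le\frac{\ve t}4\quad\text{for all }\theta\in\Theta.
\]
Suppose that this holds and that $|Y_t(0\mid f)|\le Kt$. Let $\alpha$ be a point of $\ve\Z$ nearest to $Y_t(0\mid f)/t$. Then $\alpha\pm\ve\in\Theta$, and
\[
Y_t(R\mid B_{\alpha-\ve})\le Y_t(-R\mid f),\qquad Y_t(R\mid f)\le Y_t(-R\mid B_{\alpha+\ve}).
\]
Lemma~\ref{lem:compare}\ref{it:squeeze} now gives, for $x$ of either sign,
\begin{equation}\label{eq:sandwich}
\frac{\bar h(x,t\mid B_{\alpha-\ve})}x\le\frac{\bar h(x,t\mid f)}x\le\frac{\bar h(x,t\mid B_{\alpha+\ve})}x,\qquad0<|x|\le R.
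\end{equation}

Since $\alpha$ is random, we control all the drifts in $\Theta$ together. Let $p(r)=\Pp(\sup_{|x|\ge r}|B_0(x)/x|>\ve)$, which tends to zero as $r\to\infty$. By \eqref{eq:Btheta} and a union bound, outside an event of probability at most $|\Theta|p(r)$, we have $|\bar h(x,t\mid B_\theta)/x-2\theta|\le\ve$ for all $\theta\in\Theta$ and $|x|\ge r$. Then the middle term of \eqref{eq:sandwich} lies within $3\ve$ of $2\alpha$ whenever $r\le|x|\le R$.

Write $\osc$ for supremum minus infimum. Since $\bar h(\cdot,t\mid f)\sim\mu$ for every $t$, letting $t\to\infty$ yields
\[
\mu\Bigl(\osc_{r\le|x|\le R}\frac{f(x)}x>6\ve\Bigr)\le\limsup_{t\to\infty}\Pp\bigl(|Y_t(0\mid f)|>Kt\bigr)+|\Theta|\,p(r).
\]
Let $R\to\infty$, then $r\to\infty$, and then $K\to\infty$ using \eqref{eq:tight}. We find that $\lim_{r\to\infty}\osc_{|x|\ge r}f(x)/x\le6\ve$ almost surely. As $\ve$ is arbitrary, the Cauchy criterion gives one finite limit, common to both ends of the line.
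\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Fix $x_0<\dots<x_n$ in an interval $[-R,R]$ and $a_1,\dots,a_n\in\R$, and let
\[
E=\{g:\ g(x_i)-g(x_{i-1})\le a_i\text{ for }1\le i\le n\}.
\]
Let $g\in\CFP$ be deterministic with $g(x)/x\to2\theta$ as $|x|\to\infty$, and let $\ve>0$. By Lemma~\ref{lem:compare}\ref{it:squeeze}--\ref{it:dir}, with probability tending to one, the increments of $h(\cdot,t\mid g)$ on $[-R,R]$ lie between those of $h(\cdot,t\mid B_{\theta-\ve})$ and $h(\cdot,t\mid B_{\theta+\ve})$. By \eqref{eq:Btheta},
\[
\Pp(B_{\theta+\ve}\in E)-o(1)\le\Pp\bigl(\bar h(\cdot,t\mid g)\in E\bigr)\le\Pp(B_{\theta-\ve}\in E)+o(1).
\]
Letting $t\to\infty$ and then $\ve\to0$, we see that the middle term converges to $\Pp(B_\theta\in E)$. By invariance, Proposition~\ref{prop:slope} and dominated convergence,
\[
\mu(E)=\lim_{t\to\infty}\int\Pp\bigl(\bar h(\cdot,t\mid g)\in E\bigr)\,\mu(\dif g)=\int\Pp(B_{\theta(g)}\in E)\,\mu(\dif g).
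\]
The measure $\mu$ is carried by functions vanishing at $0$, and the events $E$ determine such a measure. Hence \eqref{eq:mixture} holds with $\rho=\Law(\theta(f))$.

Conversely, every mixture \eqref{eq:mixture} is invariant by Proposition~\ref{prop:inv}\ref{it:BM}, and it determines $\rho$ as the law of half the asymptotic slope. So $\rho\mapsto\mu$ is an affine bijection from the probability measures on $\R$ onto the invariant measures. The extremal invariant measures therefore correspond exactly to the point masses.
\end{proof}

\appendix
\section{The directed landscape and the Airy process}\label{app:DL}

\begin{proposition}[{\cite[Definitions~8.1 and~10.1, Lemmas~9.1 and~10.2, Corollary~10.7]{DOV}}]\label{prop:DL}
The directed landscape is a random continuous function whose law is invariant under spatial translations. It has the following properties.
\begin{enumerate}[label=\rm(\roman*)]
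\item\label{it:Airy} For each $t>0$, the process $u\mapsto t^{-1/3}\Ll_t(t^{2/3}u,0)$ is a parabolic Airy$_2$ process.
\item Almost surely, $y\mapsto\Ll_t(y,x')-\Ll_t(y,x)$ is nondecreasing for all $t>0$ and $x<x'$.
\item There is an almost surely finite random $C$ such that, for all $x,y\in\R$ and $t>0$,
\begin{equation}\label{eq:shape}
\Bigl|\Ll_t(y,x)+\frac{(y-x)^2}t\Bigr|\le Ct^{1/3}\log^{4/3}\Bigl(\frac{2w}t\Bigr)\log^{2/3}w,\qquad\text{where }w=2+\sqrt{x^2+y^2+t^2}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proposition}[{\cite{PS}, \cite[Theorem~3.1]{CH}}]\label{prop:Gibbs}
Let $\Ai$ be the parabolic Airy$_2$ process. Then $\Ai(u)+u^2$ is stationary, and its one-point law is the GUE Tracy--Widom distribution, which has finite variance. Moreover, $\Ai$ can be coupled with a continuous process $\Ai_2<\Ai$, the second curve of the parabolic Airy line ensemble, so that the following holds for all $a<b$. Given $\Ai_2$ and the values of $\Ai$ outside $(a,b)$, the restriction $\Ai|_{[a,b]}$ is a Brownian bridge of variance $2$ from $\Ai(a)$ to $\Ai(b)$, conditioned to stay above $\Ai_2$.
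\end{proposition}

\section{Bessel processes}\label{app:Bessel}

\begin{proposition}[{\cite[Theorem~1 and Corollary~1]{RP}}]\label{prop:RP}
Let $a>0$, $W\sim\BM(a)$ and $Z\sim\BES^3(a)$.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{it:2MX} The processes $(2\max_{[0,x]}W-W(x))_{x\ge0}$ and $(Z(x))_{x\ge0}$ have the same law.
\item\label{it:rev} For $\ell>0$, let $\tau=\min\{x\ge0:W(x)=\ell\}$ and $\sigma=\max\{x\ge0:Z(x)=\ell\}$. Then $\bigl(\tau,(\ell-W(\tau-x))_{0\le x\le\tau}\bigr)$ and $\bigl(\sigma,(Z(x))_{0\le x\le\sigma}\bigr)$ have the same law.
\end{enumerate}
\end{proposition}

\end{document}
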